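# Global $\mathcal H_2$ optimality and convergence of the two-sided iteration for linear and bilinear systems with quadratic outputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard algorithms for $\mathcal H_2$ model reduction are fixed-point iterations with no general guarantee of convergence, stability or global optimality. We prove all three under a single gap condition. The results cover multi-input, multi-output linear and bilinear systems, with or without quadratic outputs, and assume no symmetry. Let $E_k$ be the smallest $\mathcal H_2$ error at order $k$. Suppose that the initial model of order $r$ has error below $E_{r-1}/3$, or below $E_{r-1}/(1+2\sqrt2)$ if there are quadratic outputs. Then the two-sided iteration, and with it IRKA and bilinear IRKA, produces stable models that converge linearly, with nonincreasing errors, to the unique global minimizer. The proof rests on a dimension-free bound for the curvature of the set of order-$r$ systems, which is attained at every minimal single-input, single-output linear system. The bound also gives a certificate of global optimality that costs one extra $r\times r$ Lyapunov equation. Finally, it gives an explicit relaxation that preserves stability and never increases the error, for every system.

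**Keywords:** $\mathcal H_2$-optimal model reduction, global optimality, two-sided iteration, IRKA, quadratic outputs, bilinear systems

**MSC:** 15A24, 41A20, 93A15, 93B11, 93C10

## 1 Introduction

This paper concerns linear and bilinear control systems whose outputs are linear or quadratic in the state. Given a stable full-order model (FOM), one seeks the stable reduced-order model (ROM) of order $r$ that is closest to it in the $\mathcal H_2$ norm. The problem is nonconvex, and practice relies on first-order necessary conditions.

For linear systems these conditions are due to Meier and Luenberger [15] and Wilson [23]. They are enforced by the iterative rational Krylov algorithm (IRKA) [13] or the two-sided iteration algorithm (TSIA) [24]. The bilinear versions appear in [25, 7]. Reiter, Pontes Duff, Gosea and Gugercin [19] derived the conditions and the iteration for linear systems with quadratic outputs (LQO systems); see also [18]. Faßbender, Gugercin and Peters [9] recently treated both nonlinearities together.

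Three questions remain open in [19]. When does the iteration converge? When are its iterates stable? When is its limit the best model? Only partial answers exist even for linear systems.

Flagg, Beattie and Gugercin [11] proved local convergence of IRKA for state-space symmetric single-input, single-output (SISO) systems. Mlinarić, Beattie, Drmač and Gugercin [16] identified IRKA as Riemannian gradient descent with unit step, and obtained stability and descent by adding a line search. Other stability-preserving local methods are given in [2, 20]. Uniqueness of the stationary point is known for particular classes of scalar functions [4, 5, 6]. In the SISO case, lower bounds on the optimal error are derived in [3] and stationary points are counted in [14]. To our knowledge, no convergence theorem is available for bilinear IRKA or for the LQO iteration.

Our contributions are as follows. All constants are independent of the orders, the numbers of inputs and outputs, and the locations of the poles.

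1. Theorem 3.1 bounds the curvature of the set of order-$r$ systems at a ROM by the reciprocal of its distance to order $r-1$, up to a factor $\sqrt2$ for quadratic outputs. Theorem 5.1 shows that the bound is exact at every minimal SISO linear ROM.
2. Theorem 3.3 turns the necessary conditions into sufficient ones. With linear outputs, a stationary ROM whose error is less than half its distance to order $r-1$ is the unique global minimizer.
3. Theorem 4.3 proves that the unmodified iteration stays stable and converges to the global minimizer under the condition in the abstract. For linear outputs, Theorem 4.4 replaces the requirement of a small initial error by a condition on subspace angles.
4. Theorem 4.5 gives an explicit relaxation that needs neither a gap nor a line search.

Several ideas come from elsewhere. Theorem 3.1(a) is a reach inequality in the sense of Federer [10], and its analogue for low-rank matrices appears in [22]. Lemma A.4 is modelled on Wedin's $\sin\Theta$ theorem [21]. Lemma A.3 uses the lurking isometry argument [1] and is related to Glover's all-pass construction [12]. The geometric reading of the iteration and the form of the relaxation are taken from [16]. Our gap condition resembles the one used for Lloyd's algorithm in [17].

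Section 2 fixes the setting. Section 3 contains the curvature bound and the optimality certificate, and Section 4 the convergence theory. Section 5 treats sharpness and Section 6 concludes. The proof of the curvature bound is in the Appendix.

## 2 Background and preliminaries

### 2.1 Linear and bilinear systems with quadratic outputs

We consider real systems with $m$ inputs and $p$ outputs,

$$
\mathcal S:\quad \dot x=Ax+\sum_{j=1}^qN_jxu_j+Bu,\qquad y=Cx+\big(x^\top M_kx\big)_{k=1}^p,\qquad x(0)=0, \tag{1}
$$

with symmetric $M_k$. Here $q=0$ for linear dynamics and $q=m$ for bilinear dynamics, and the $M_k$ may be present or absent. We fix one of the four resulting classes and take all ROMs from it. Put

$$
\kappa=1\ \text{ for linear outputs},\qquad \kappa=\sqrt2\ \text{ for quadratic outputs}.
$$

A system is *stable* if $AX+XA^\top+\sum_jN_jXN_j^\top\prec0$ for some $X\succ0$. For $q=0$ this says that $A$ is Hurwitz, and for $q=m$ it is mean-square stability. The FOM $\mathcal S$ is always stable. A ROM $\mathcal G$ has state dimension (*order*) $r\ge1$ and matrices $A_r,N_{j,r},B_r,C_r,M_{k,r}$.

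### 2.2 The $\mathcal H_2$ system norm

For stable $\mathcal S$ and $\mathcal G$, let $X$ and $Z$ be the unique solutions of

$$
AX+XA_r^\top+\sum_jN_jXN_{j,r}^\top+BB_r^\top=0, \tag{2}
$$

$$
A^\top Z+ZA_r+\sum_jN_j^\top ZN_{j,r}+C^\top C_r+2\sum_kM_kXM_{k,r}=0. \tag{3}
$$

The $\mathcal H_2$ inner product of the Volterra kernels is [8, 19, 9]

$$
\langle\mathcal S,\mathcal G\rangle=\operatorname{tr}(CXC_r^\top)+\sum_k\operatorname{tr}(X^\top M_kXM_{k,r}). \tag{4}
$$

We identify systems at distance zero and regard them as elements of a Hilbert space $\mathcal H$, described in the Appendix. A linear combination of stable systems is a stable system, and the orders add.

Taking $\mathcal S=\mathcal G$ in (2) and (3) gives Gramians $X=P_r$ and $Z=\widehat Q_r$. In the notation of [19], $\widehat Q_r=2Q_r-Q_{1,r}$. We call $\mathcal G$ *minimal* if it is stable and both Gramians are nonsingular.

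Let $\mathcal M_k$ be the set of stable systems of order at most $k$, with $\mathcal M_0=\{0\}$. Every member of $\mathcal M_r$ has a stable realization of order exactly $r$, obtained by adding unreachable states. Define

$$
\mathcal J(\mathcal G)=\|\mathcal S-\mathcal G\|^2,\qquad E_k=\operatorname{dist}(\mathcal S,\mathcal M_k),\qquad d(\mathcal G)=\operatorname{dist}(\mathcal G,\mathcal M_{r-1}).
$$

Our problem is to minimize $\mathcal J$ over $\mathcal M_r$.

**Lemma 2.1.** *Each $\mathcal M_k$ is weakly sequentially closed, so the distances above are attained. A stable ROM of order $r$ with $d(\mathcal G)>0$ is minimal.*

The proof is in the Appendix.

### 2.3 Optimality conditions and the projection step

The *tangent space* $T(\mathcal G)\subset\mathcal H$ consists of the derivatives of $\mathcal G$ with respect to its matrices. Let $\Pi_{\mathcal G}$ be the orthogonal projector onto it. Scaling the output matrices shows that $\mathcal G\in T(\mathcal G)$. Each tangent vector is realized by the reduced state together with its first variation. That system is block triangular and hence stable, so $T(\mathcal G)\subset\mathcal M_{2r}$.

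The ROM is *stationary* if $\Pi_{\mathcal G}(\mathcal S-\mathcal G)=0$. These are the Wilson conditions of [23, 25, 19, 9].

If $Z^\top X$ is invertible, one step of TSIA produces the Petrov–Galerkin model $\Phi(\mathcal S,\mathcal G)$ with matrices

$$
(Z^\top X)^{-1}Z^\top AX,\quad (Z^\top X)^{-1}Z^\top N_jX,\quad (Z^\top X)^{-1}Z^\top B,\quad CX,\quad X^\top M_kX. \tag{5}
$$

Orthonormalizing $X$ and $Z$, as in [19], changes only the realization. IRKA and bilinear IRKA perform the same step in an eigenbasis of $A_r$. Multiplying (2) by $Z^\top$ gives

$$
Z^\top AX=-Z^\top XA_r^\top-\sum_jZ^\top N_jXN_{j,r}^\top-Z^\top BB_r^\top. \tag{6}
$$

Hence, for fixed $\mathcal G$, the matrices (5) are rational functions of the *data*

$$
D_{\mathcal G}(\mathcal S)=\big(Z^\top X,\ (Z^\top N_jX)_j,\ Z^\top B,\ CX,\ (X^\top M_kX)_k\big).
$$

**Lemma 2.2.** *Let $\mathcal G$ be stable of order $r$.*

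*(a) $D_{\mathcal G}(\mathcal S)$ is linear in $\mathcal S$, and it vanishes if and only if $\Pi_{\mathcal G}\mathcal S=0$.*

*(b) If $\mathcal G^+=\Phi(\mathcal S,\mathcal G)$ is defined and stable, then $\Pi_{\mathcal G}(\mathcal G^+-\mathcal S)=0$.*

*(c) Let $\mathcal G'$ be stable of order $r$ with $\Pi_{\mathcal G}(\mathcal G'-\mathcal S)=0$. Let $X',Z'$ solve (2) and (3) with $\mathcal G'$ in place of $\mathcal S$. If both are invertible, then $\Phi(\mathcal S,\mathcal G)$ is defined and is similar to $\mathcal G'$.*

*Proof.* Differentiate (4) with respect to the matrices of $\mathcal G$. The terms containing $\dot X$ sum to $\operatorname{tr}\big(\dot X^\top(C^\top C_r+2\sum_kM_kXM_{k,r})\big)$. The linear operators in (2) and (3) are adjoint, so this equals

$$
\operatorname{tr}\Big(Z^\top\big(X\dot A_r^\top+\textstyle\sum_jN_jX\dot N_{j,r}^\top+B\dot B_r^\top\big)\Big).
$$

Thus $D_{\mathcal G}(\mathcal S)$ is the gradient of $\langle\mathcal S,\cdot\rangle$ at $\mathcal G$, which proves (a).

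Multiply (2) by $(Z^\top X)^{-1}Z^\top$ and (3) by $X^\top$. This shows that $I$ and $X^\top Z$ solve the two equations with $\mathcal G^+$ in place of $\mathcal S$. Hence $D_{\mathcal G}(\mathcal G^+)=D_{\mathcal G}(\mathcal S)$, which proves (b).

In (c) the data of $\mathcal S$ and $\mathcal G'$ agree. So $\Phi(\mathcal S,\mathcal G)=\Phi(\mathcal G',\mathcal G)$, and the latter is $\mathcal G'$ transformed by $X'$. ∎

## 3 Globally optimal $\mathcal H_2$ model reduction

### 3.1 The curvature of the set of reduced models

Let $\mathcal G$ be minimal. Denote by $\widehat{\mathcal G}$ the system with the same state equation and the *linear* output matrix obtained by stacking $C_r$ and the matrices $\sqrt2P_r^{1/2}M_{k,r}$. Its Gramians are $P_r$ and $\widehat Q_r$. Define

$$
\varrho(\mathcal G)=\frac{d(\widehat{\mathcal G})}{2\kappa},\qquad \mu(\mathcal G)=\lambda_{\max}(\widehat Q_r^{-1}\Xi).
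$$

Here $d(\widehat{\mathcal G})$ is measured among systems with linear outputs, and $\Xi$ solves

$$
A_r^\top\Xi+\Xi A_r+\sum_jN_{j,r}^\top\Xi N_{j,r}+P_r^{-1}=0. \tag{7}
$$

For linear outputs, $\widehat{\mathcal G}=\mathcal G$ and $\varrho(\mathcal G)=d(\mathcal G)/2$. In that case we also use the spaces $K(\mathcal G)$ and $L(\mathcal G)$ spanned by the input-to-state and the state-to-output kernels, defined precisely in the Appendix. The *gap* between two subspaces is the norm of the difference of their orthogonal projectors.

**Theorem 3.1.** *Let $\mathcal G$ be minimal and $\mathcal G'$ stable, both of order $r$. Put $\Delta=\mathcal G'-\mathcal G$, and let $X',Z'$ be as in Lemma 2.2(c).*

*(a) The component of $\Delta$ normal to $T(\mathcal G)$ satisfies*

$$
\|(I-\Pi_{\mathcal G})\Delta\|\le\frac{\|\Delta\|^2}{2\varrho(\mathcal G)}. \tag{8}
$$

*(b) If $\|\Delta\|\le\sqrt2\,\varrho(\mathcal G)$, then $\mathcal G'$ is minimal and $X',Z'$ are invertible.*

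*(c) We have*

$$
d(\mathcal G)\le2\kappa\varrho(\mathcal G)\le\kappa d(\mathcal G),\qquad \mu(\mathcal G)^{-1/2}\le2\kappa\varrho(\mathcal G)\le\big(r/\mu(\mathcal G)\big)^{1/2}.
$$

*If $\mathcal G'$ is minimal, then $|\varrho(\mathcal G')-\varrho(\mathcal G)|\le\|\Delta\|/2$.*

*(d) Suppose the outputs are linear. Then $\operatorname{gap}(K(\mathcal G),K(\mathcal G'))$ and $\operatorname{gap}(L(\mathcal G),L(\mathcal G'))$ are at most $\|\Delta\|/d(\mathcal G)$. If the first gap is less than one, $X'$ is invertible. If the second is, $Z'$ is invertible. For minimal $\mathcal G'$, (8) also holds with $\varrho(\mathcal G')$ in place of $\varrho(\mathcal G)$.*

The proof is in the Appendix. Note that (8) is global, since $\mathcal G'$ need not be close to $\mathcal G$.

### 3.2 A sufficient condition for global optimality

The part of the error that even order $3r$ cannot remove plays no role in our estimates. We therefore define, for $\mathcal G\in\mathcal M_r$ and $k\le r$,

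$$
\eta(\mathcal G)=\big(\mathcal J(\mathcal G)-E_{3r}^2\big)^{1/2}\le\|\mathcal S-\mathcal G\|,\qquad \eta_k=(E_k^2-E_{3r}^2)^{1/2}.
$$

**Lemma 3.2.** *Let $\mathcal G$ be stable of order $r$, and let $\mathcal G'\in\mathcal M_r$. Then*

$$
|\langle\mathcal S-\mathcal G,v\rangle|\le\eta(\mathcal G)\|v\|\qquad\text{for all } v\in T(\mathcal G)+\operatorname{span}\{\mathcal G'\}. \tag{9}
$$

*Moreover, $|d(\mathcal G)-\eta_{r-1}|\le\eta(\mathcal G)$.*

*Proof.* The line $\mathcal G+\mathbb Rv$ lies in $\mathcal M_{3r}$. Minimizing $\mathcal J$ along it gives (9).

For $\mathcal G'\in\mathcal M_{r-1}$ and $v=\mathcal G'-\mathcal G$ we have $\eta(\mathcal G')^2=\eta(\mathcal G)^2-2\langle\mathcal S-\mathcal G,v\rangle+\|v\|^2$. By (9), $\big|\eta(\mathcal G')-\|v\|\big|\le\eta(\mathcal G)$. Take infima over $\mathcal G'$. ∎

We write $\tau(\mathcal G)=\|\Pi_{\mathcal G}(\mathcal S-\mathcal G)\|$ for the residual of the Wilson conditions.

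**Theorem 3.3.** *Let $\mathcal G$ be minimal with $\eta(\mathcal G)\le\rho\,\varrho(\mathcal G)$ for some $\rho<1$. Then, for every $\mathcal G'\in\mathcal M_r$,*

$$
\mathcal J(\mathcal G')\ge\mathcal J(\mathcal G)-2\tau(\mathcal G)\|\mathcal G'-\mathcal G\|+(1-\rho)\|\mathcal G'-\mathcal G\|^2. \tag{10}
$$

*Consequently*

$$
\mathcal J(\mathcal G)-\frac{\tau(\mathcal G)^2}{1-\rho}\le E_r^2\le\mathcal J(\mathcal G). \tag{11}
$$

*If $\mathcal G$ is stationary, it is the unique global minimizer. The hypothesis holds whenever $4\kappa^2\mu(\mathcal G)\mathcal J(\mathcal G)<1$.*

*Proof.* Let $\Delta=\mathcal G'-\mathcal G$ and split it into its tangent and normal parts. By (9) and (8),

$$
\langle\mathcal S-\mathcal G,\Delta\rangle\le\tau(\mathcal G)\|\Delta\|+\eta(\mathcal G)\frac{\|\Delta\|^2}{2\varrho(\mathcal G)}.
$$

Insert this into $\mathcal J(\mathcal G')=\mathcal J(\mathcal G)-2\langle\mathcal S-\mathcal G,\Delta\rangle+\|\Delta\|^2$ to get (10). Minimizing the right side of (10) over $\|\Delta\|$ gives (11), and $\tau(\mathcal G)=0$ gives uniqueness. The last claim follows from Theorem 3.1(c). ∎

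**Remark 3.4.** The test $4\kappa^2\mu\mathcal J<1$ needs the error, or an upper bound for it, together with the reduced Gramians and the $r\times r$ equation (7). It applies to a ROM computed by any method. By (11), it also gives a bound when the Wilson conditions hold only approximately.

## 4 Convergence of the two-sided iteration algorithm

> **Algorithm 1** (TSIA with relaxation). Given $\mathcal S$ and a stable ROM $\mathcal G^{(0)}$ of order $r$, for $\ell=0,1,\dots$:
>
> 1. Solve (2) and (3) with $\mathcal G=\mathcal G^{(\ell)}$.
> 2. Choose $t_\ell\in(0,1]$ and form the data $(1-t_\ell)D_{\mathcal G}(\mathcal G)+t_\ell D_{\mathcal G}(\mathcal S)$.
> 3. Compute $\mathcal G^{(\ell+1)}=\Phi(\mathcal G+t_\ell(\mathcal S-\mathcal G),\mathcal G)$ from these data by (5) and (6).

The *unrelaxed* iteration, $t_\ell\equiv1$, is the usual algorithm.

### 4.1 A single step

We obtain stability of the new iterate by continuation.

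**Lemma 4.1.** *Let $\mathcal G$ be stable of order $r$. Let $\mathcal S_s$, $0\le s\le1$, be an affine family of stable systems with $\mathcal S_0\in\mathcal M_r$. Let $b>0$, and suppose that every stable $\mathcal G'$ of order $r$ with $\|\mathcal G'-\mathcal S_0\|\le b$ has these two properties:*

*(i) $X'$ and $Z'$ are invertible;*

*(ii) if $\Pi_{\mathcal G}(\mathcal G'-\mathcal S_s)=0$ for some $s$, then $\|\mathcal G'-\mathcal S_0\|<b$.*

*Then $\Phi(\mathcal S_1,\mathcal G)$ is defined and stable, and it lies within distance $b$ of $\mathcal S_0$.*

*Proof.* Let $\mathcal I$ be the set of $s$ for which some $\mathcal G'\in\mathcal M_r$ satisfies $\|\mathcal G'-\mathcal S_0\|\le b$ and $\Pi_{\mathcal G}(\mathcal G'-\mathcal S_s)=0$. It contains $0$. It is closed by Lemma 2.1 and the weak compactness of balls.

Let $s\in\mathcal I$. By (i) and Lemma 2.2(c), $\Phi(\mathcal S_s,\mathcal G)$ is defined and equals $\mathcal G'$. It is therefore stable, and by (ii) it lies in the open ball. By continuity these properties persist for nearby $s$, which belong to $\mathcal I$ by Lemma 2.2(b). So $\mathcal I$ is also open, and $\mathcal I=[0,1]$. ∎

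**Lemma 4.2.** *Let $\mathcal G$ be minimal, $0<t\le1$, and $t\,\eta(\mathcal G)\le\rho\,\varrho(\mathcal G)$ with $\rho<1$. Then $\mathcal G^+=\Phi(\mathcal G+t(\mathcal S-\mathcal G),\mathcal G)$ is defined and minimal, and*

$$
\mathcal J(\mathcal G^+)\le\mathcal J(\mathcal G)-t(1-\rho)\tau(\mathcal G)^2. \tag{12}
$$

*Proof.* We omit the argument $\mathcal G$ and put $e=\mathcal S-\mathcal G$. By (9), $\tau\le\eta$, so $t\tau<\varrho$.

Apply Lemma 4.1 with $\mathcal S_s=\mathcal G+ste$ and $b=\sqrt2\varrho$. Property (i) is Theorem 3.1(b). If $\|\mathcal G'-\mathcal G\|=b$, then by (8) the normal part of $\mathcal G'-\mathcal G$ has norm at most $\varrho$. Its tangent part then has norm at least $\varrho>st\tau$, which gives (ii). Hence $\mathcal G^+$ is defined, and it is minimal by Theorem 3.1(b).

By Lemma 2.2(b), $\mathcal G^+-\mathcal G=t\Pi e+w$ with $w\perp T(\mathcal G)$. Put $a=t\tau$ and $n=\|w\|$. Then (8) gives $n\le\varrho$ and $2\varrho n\le a^2+n^2$, so

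$$
n\le\frac{a^2}{\varrho+\sqrt{\varrho^2-a^2}}.
$$

If $n=0$, (12) is immediate. Otherwise put $\nu=|\langle e,w\rangle|/n$ and $c=t(\tau^2+\nu^2)^{1/2}$. Apply (9) to the projection of $e$ onto $T(\mathcal G)+\operatorname{span}\{w\}$ to get $c\le t\eta\le\rho\varrho$. This also gives $t\nu\le\rho\sqrt{\varrho^2-a^2}$. Therefore

$$
n\le\frac{\rho a^2}{c+t\nu}=\rho(c-t\nu).
$$

By convexity, $(t\nu+n)^2\le(1-\rho)t^2\nu^2+\rho c^2=t^2\nu^2+\rho a^2$. Since $t\le1$, it follows that $2\nu n+n^2\le\rho t\tau^2$. Finally,

$$
\mathcal J(\mathcal G^+)\le\mathcal J(\mathcal G)-2t\tau^2+t^2\tau^2+2\nu n+n^2\le\mathcal J(\mathcal G)-t(2-t-\rho)\tau^2,
$$

which implies (12). ∎

### 4.2 The unrelaxed iteration

**Theorem 4.3.** *Suppose that*

$$
\eta(\mathcal G^{(0)})<\frac{\eta_{r-1}}{1+2\kappa},\qquad\text{and put}\qquad \rho=\frac{2\kappa\,\eta(\mathcal G^{(0)})}{\eta_{r-1}-\eta(\mathcal G^{(0)})}<1. \tag{13}
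$$

*Then $\mathcal J$ has a unique global minimizer $\mathcal G_*$ on $\mathcal M_r$. All iterates of the unrelaxed Algorithm 1 are defined, stable and minimal. Their errors are nonincreasing, and*

$$
(1-\rho)\|\mathcal G^{(\ell)}-\mathcal G_*\|^2\le\mathcal J(\mathcal G^{(\ell)})-E_r^2\le(2\rho-\rho^2)^\ell\big(\mathcal J(\mathcal G^{(0)})-E_r^2\big).
$$

*Either of the following implies (13), the second for minimal $\mathcal G^{(0)}$:*

$$
\|\mathcal S-\mathcal G^{(0)}\|<\frac{E_{r-1}}{1+2\kappa},\qquad\qquad 2\kappa(1+\kappa)\,\mu(\mathcal G^{(0)})^{1/2}\,\|\mathcal S-\mathcal G^{(0)}\|<1.
$$

*Proof.* Let $\mathcal G\in\mathcal M_r$ satisfy $\mathcal J(\mathcal G)\le\mathcal J(\mathcal G^{(0)})$. Lemma 3.2 gives $d(\mathcal G)\ge\eta_{r-1}-\eta(\mathcal G^{(0)})>0$. So $\mathcal G$ is minimal, and $\eta(\mathcal G)\le\rho\varrho(\mathcal G)$ by Theorem 3.1(c).

By Lemma 4.2 with $t=1$ and induction, every iterate is defined and lies in this sublevel set. Combining (12) with (11) gives

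$$
\mathcal J(\mathcal G^{(\ell+1)})-E_r^2\le\big(1-(1-\rho)^2\big)\big(\mathcal J(\mathcal G^{(\ell)})-E_r^2\big).
$$

A global minimizer exists by Lemma 2.1. It is stationary and lies in the sublevel set. So (10), applied at the minimizer, gives uniqueness and the first inequality.

The first sufficient condition implies (13) after squaring and subtracting $E_{3r}^2$. By Theorem 3.1(c), the second gives $d(\mathcal G^{(0)})>(2+2\kappa)\eta(\mathcal G^{(0)})$, and then (13) follows from Lemma 3.2. ∎

Two comments on the scope of this theorem may be useful. First, for linear outputs, initial models satisfying (13) exist exactly when

$$
8\,(E_r^2-E_{3r}^2)<E_{r-1}^2-E_r^2 .
$$

So the theorem can apply when $E_r/E_{r-1}$ is close to one, provided that most of the error is out of reach at order $3r$.

Second, every minimal stationary $\mathcal G_*$ with $\eta(\mathcal G_*)<\varrho(\mathcal G_*)$ attracts the iteration locally. Indeed, by (10) the sublevel sets shrink to $\mathcal G_*$. By Theorem 3.1(b) and (c), the ratio $\eta/\varrho$ stays below some $\rho<1$ on the small ones, and the same proof applies.

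In practice the initial error is often large. For linear outputs, the next result shows that only the initial subspaces matter, and that they may be almost orthogonal to the optimal ones if the gap is large.

**Theorem 4.4.** *Suppose the outputs are linear. Let $\mathcal G_*$ be a global minimizer, let $\mathcal G^{(0)}$ be minimal, and let $0\le\alpha<\pi/2$. Assume that the spaces $K$, $L$, $T$ of $\mathcal G^{(0)}$ are within gap $\sin\alpha$ of the corresponding spaces of $\mathcal G_*$. If*

$$
E_r<\tfrac1{10}\cos^2\alpha\;E_{r-1},
$$

*then the first unrelaxed iterate is defined and stable, with $\|\mathcal S-\mathcal G^{(1)}\|<E_{r-1}/3$. Hence Theorem 4.3 applies from then on.*

*Proof.* Put $d_*=d(\mathcal G_*)$. Since $|d_*-E_{r-1}|\le E_r$, we have $E_r<\frac19d_*\cos^2\alpha$. We apply Lemma 4.1 with

$$
\mathcal G=\mathcal G^{(0)},\qquad \mathcal S_s=\mathcal G_*+s(\mathcal S-\mathcal G_*),\qquad b=\tfrac13d_*\cos\alpha .
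$$

Let $\|\mathcal G'-\mathcal G_*\|\le b$. By Theorem 3.1(d), $K(\mathcal G')$ is within gap $\frac13\cos\alpha$ of $K(\mathcal G_*)$, and so has dimension $r$. Suppose a unit vector in it were orthogonal to $K(\mathcal G)$. Its components along and orthogonal to $K(\mathcal G_*)$ would have norms at most $\sin\alpha$ and $\frac13\cos\alpha$, which is impossible. So $\operatorname{gap}(K(\mathcal G'),K(\mathcal G))<1$. The same argument applies to $L$, and (i) follows from Theorem 3.1(d).

Next let $v=\mathcal G'-\mathcal S_s$ be orthogonal to $T(\mathcal G)$. Then, by (8),

$$
\cos\alpha\,\|v\|\le\|(I-\Pi_{\mathcal G_*})v\|\le b^2/d_*+E_r<\tfrac29d_*\cos^2\alpha .
$$

Thus $\|\mathcal G'-\mathcal G_*\|\le\|v\|+E_r<b$, which is (ii). At $s=1$ the same estimate gives $\|\mathcal S-\mathcal G^{(1)}\|<\frac29d_*<E_{r-1}/3$. ∎

For SISO linear systems the three spaces depend only on the poles of the ROM. The hypothesis on $\mathcal G^{(0)}$ is then a condition on the initial shifts of IRKA.

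### 4.3 The relaxed iteration

**Theorem 4.5.** *Let $\mathcal S$ be any stable system and $\mathcal G^{(0)}$ any minimal ROM. Run Algorithm 1 with*

$$
t_\ell=\min\Big\{1,\ \big(4\kappa\,\mu(\mathcal G^{(\ell)})^{1/2}\,\|\mathcal S-\mathcal G^{(\ell)}\|\big)^{-1}\Big\}.
$$

*(a) All iterates are defined, stable and minimal, and $\mathcal J(\mathcal G^{(\ell+1)})\le\mathcal J(\mathcal G^{(\ell)})-\frac12t_\ell\tau(\mathcal G^{(\ell)})^2$.*

*(b) If $\|\mathcal S-\mathcal G^{(0)}\|<E_{r-1}$, then $\inf_\ell t_\ell>0$ and $\sum_\ell\tau(\mathcal G^{(\ell)})^2<\infty$.*

*(c) If the outputs are linear and $\eta(\mathcal G^{(0)})<\eta_{r-1}-2\eta_r$, the iterates converge linearly to the unique global minimizer.*

*Proof.* Theorem 3.1(c) gives $t_\ell\eta\le\varrho/2$ at each iterate, so (a) follows from Lemma 4.2. It also gives

$$
\mu(\mathcal G^{(\ell)})^{-1/2}\ge\frac{d(\mathcal G^{(\ell)})}{\sqrt r}\ge\frac{E_{r-1}-\|\mathcal S-\mathcal G^{(0)}\|}{\sqrt r}.
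$$

This bounds $t_\ell$ from below, and (b) follows by summing (a).

In (c) we have $\eta_r<\eta_{r-1}/3$, so Theorem 4.3 provides a unique minimizer $\mathcal G_*$. By Lemma 3.2, $d_*=d(\mathcal G_*)>\eta(\mathcal G^{(0)})+\eta_r$. Let $\mathcal G$ be an iterate and $\Delta=\mathcal G_*-\mathcal G$. By Theorem 3.1(a) and (d), the normal parts of $\Delta$ at $\mathcal G$ and at $\mathcal G_*$ both have norm at most $\|\Delta\|^2/d_*$. So (9) gives

$$
\|\Delta\|^2=\langle\mathcal S-\mathcal G,\Delta\rangle-\langle\mathcal S-\mathcal G_*,\Delta\rangle\le\tau(\mathcal G)\|\Delta\|+\frac{\eta(\mathcal G^{(0)})+\eta_r}{d_*}\|\Delta\|^2 .
$$

Hence $\|\Delta\|\le c\,\tau(\mathcal G)$ with $c$ independent of $\ell$. Since $2\eta_r<d_*$,

$$
\mathcal J(\mathcal G)-E_r^2=\|\Delta\|^2+2\langle\mathcal S-\mathcal G_*,\Delta\rangle\le2\|\Delta\|^2\le2c^2\tau(\mathcal G)^2 .
$$

With (a) and (b), this shows that $\mathcal J(\mathcal G^{(\ell)})-E_r^2$ decreases geometrically. Inequality (10) at $\mathcal G_*$ completes the proof. ∎

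**Remark 4.6.** The bound $\|\Delta\|\le c\,\tau(\mathcal G)$ holds for any $\mathcal G\in\mathcal M_r$ with $\eta(\mathcal G)<\eta_{r-1}-2\eta_r$. For linear outputs, the global minimizer is therefore the only stationary point in this set. The set includes all ROMs with error below $E_{r-1}-2E_r$.

## 5 Sharpness of the results

### 5.1 The radius is exact for SISO linear systems

**Theorem 5.1.** *Let $\mathcal G$ be a minimal SISO linear system of order $r$, and let $\lambda>d(\mathcal G)/2$. There is a stable linear $\mathcal S$ with $\|\mathcal S-\mathcal G\|=\lambda$ for which $\mathcal G$ is stationary but not a local minimizer. Hence neither (8) nor the threshold in Theorem 3.3 can be improved at any such $\mathcal G$.*

*Proof.* We work with transfer functions. Write $\mathcal G=a/b$ in lowest terms, and put $\Theta(s)=b(s)/b(-s)$ and $d=d(\mathcal G)$. Let $[\,\cdot\,]$ denote the stable part of a strictly proper rational function. Let $K=\{c/b:\deg c<r\}$. By coprimality, $T=T(\mathcal G)=\{c/b^2:\deg c<2r\}$. Since $\Theta$ is all-pass, every stable $x$ satisfies

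$$
\operatorname{dist}(x,K)=\|[\Theta x]\|,\qquad\operatorname{dist}(x,T)=\|[\Theta^2x]\|.
$$

Real rational functions $\varphi$ that are bounded on the closed left half-plane act on $K$ by $\varphi\circ x=[\varphi x]$. This action is multiplicative. By coprimality, $c\mapsto(c(s)/b(-s))\circ\mathcal G$ is a bijection from the polynomials of degree less than $r$ onto $K$. Therefore

$$
\beta(\varphi\circ\mathcal G,\psi\circ\mathcal G)=(\varphi\psi)\circ\mathcal G
$$

defines a symmetric bilinear map on $K$.

Let $K_1$ and $\Theta_1$ belong in the same way to a point of $\mathcal M_{r-1}$ nearest to $\mathcal G$. Then $\|\Theta_1\circ\mathcal G\|\le d$. There is a unit vector $y\in K$ orthogonal to $K_1$, and $\|\beta(\Theta_1\circ\mathcal G,y)\|=\|\Theta_1\circ y\|=1$. So $\beta$ has norm at least $1/d$.

A symmetric bilinear form attains its norm on the diagonal. Applying this to $\langle\beta(\cdot,\cdot),w\rangle$ for a suitable unit vector $w$, we find $\varphi=c(s)/b(-s)$ with $\deg c<r$ and

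$$
\|[\varphi\mathcal G]\|=1,\qquad\|[\varphi^2\mathcal G]\|\ge1/d .
$$

Note that $\varphi/\Theta=c/b$. Let $k=a_1/b$ be the orthogonal projection of $\mathcal G\varphi/\Theta$ onto $K$. For small $t$, the system $\mathcal G_t=(a-ta_1)/(b-tc)$ lies in $\mathcal M_r$, and

$$
\mathcal G_t=\mathcal G+tv_1+t^2v_2+O(t^3),\qquad v_1=\frac{\mathcal G\varphi}{\Theta}-k,\qquad v_2=\frac{\mathcal G\varphi^2}{\Theta^2}-\frac{k\varphi}{\Theta}.
$$

Here $v_1\in T$ and $\|v_1\|=\|[\varphi\mathcal G]\|=1$. Since $k\varphi/\Theta\in T$, we also have $\operatorname{dist}(v_2,T)=\|[\varphi^2\mathcal G]\|\ge1/d$. So (8) is asymptotically attained along this curve.

Let $w$ now be the unit vector along $(I-\Pi_{\mathcal G})v_2$, and put $\mathcal S=\mathcal G+\lambda w$. Then $\mathcal G$ is stationary, and

$$
\mathcal J(\mathcal G_t)\le\lambda^2+t^2(1-2\lambda/d)+O(t^3)<\lambda^2
$$

for small $t\ne0$. ∎

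### 5.2 A gap is needed for the unrelaxed iteration

Let $r=1$ and $0<\theta\le1$. With $z=(1-s)/(1+s)$, consider

$$
\mathcal S(s)=\frac{\sqrt2}{s+1}F(z),\qquad F(z)=1-\theta z^2 .
$$

The stable first-order ROMs are $\frac{\sqrt2}{s+1}\cdot\frac{c}{1-az}$ with $|a|<1$. For fixed $a$, the smallest squared error is $1+\theta^2-(1-a^2)F(a)^2$. So the unique global minimizer has $a=0$ and $c=1$. Its radius is $\varrho=1/2$, and $E_1=\theta$, $E_0=\sqrt{1+\theta^2}$.

An unrelaxed step is Hermite interpolation at $z=a$, which gives

$$
a^+=\frac{F'(a)}{F(a)+aF'(a)}=\frac{-2\theta a}{1-3\theta a^2}.
$$

For $\theta>1/2$, that is, for $E_1>\varrho$, the point $a=0$ is repelling and is its own only preimage. No sequence of stable iterates starting from $a\neq0$ then converges to the minimizer.

As $\theta\downarrow1/2$, the ratio $E_1/E_0$ tends to $1/\sqrt5$. Hence the constant $1/3$ in Theorem 4.3 cannot be replaced by any number greater than $1/\sqrt5$.

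## 6 Conclusions

We have shown that the curvature of the set of reduced models is controlled by the distance to the next lower order, with an absolute constant. This yields a computable sufficient condition for global $\mathcal H_2$ optimality. It also yields stability and convergence to the global minimizer for the two-sided iteration in the linear, bilinear and quadratic-output settings.

The results on global optimality and on the unrelaxed iteration require a gap, and we claim nothing about them when the optimal errors decay slowly and steadily. Two constants remain to be determined. One is the exact threshold in Theorem 4.3, which for linear outputs lies between $1/3$ and $1/\sqrt5$. The other is the best value of $\kappa$ for quadratic outputs.

## Appendix. Proof of Lemma 2.1 and Theorem 3.1

### A.1 A discrete model of $\mathcal H$

For a stable system put

$$
\mathsf A_0=(I-A)^{-1}(I+A),\qquad\mathsf A_j=\sqrt2(I-A)^{-1}N_j,\qquad\mathsf B=\sqrt2(I-A)^{-1}B,
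$$

and keep $C$ and $M_k$. Take a second, primed system, and let $\mathsf Z=\frac12(I-A)^\top Z(I-A')$. For arbitrary $X$ and $Z$, direct multiplication gives

$$
X-\sum_{i=0}^q\mathsf A_iX\mathsf A_i'^\top=-2(I-A)^{-1}\Big(AX+XA'^\top+\sum_jN_jXN_j'^\top\Big)(I-A')^{-\top},
$$

$$
\mathsf Z-\sum_{i=0}^q\mathsf A_i^\top\mathsf Z\mathsf A_i'=-\Big(A^\top Z+ZA'+\sum_jN_j^\top ZN_j'\Big).
$$

The transformation is therefore a diffeomorphism from the stable realizations onto the tuples with $\sum_i\mathsf A_iX\mathsf A_i^\top\prec X$ for some $X\succ0$. Equations (2), (3) and (7) become Stein equations, with the same $X$ and with $Z$, $\Xi$ transformed as above. Tangent spaces, minimality and $\mu$ are unchanged.

From now on $A_i$ and $B$ denote the transformed matrices, and we drop the subscript $r$. For a word $w=i_1\cdots i_l$ over $\{0,\dots,q\}$, let $A_w=A_{i_1}\cdots A_{i_l}$, with $A_\emptyset=I$. Stability is equivalent to $\sum_{|w|=l}A_wA_w^\top\to0$, and the decay is then geometric.

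Let $\mathcal U$ be the space of square summable $\mathbb R^m$-valued sequences indexed by words. Define

$$
Ru=\sum_wA_wB\,u(w)\quad(u\in\mathcal U),\qquad(Ox)(w)=CA_wx,\qquad K=\operatorname{ran}R^*,\qquad L=\operatorname{ran}O .
$$

Then $P=RR^*$, and the solution of (2) for two systems is $RR'^*$. By (4), the *kernel*

$$
H_0=CR,\qquad H_k=R^*M_kR
$$

embeds the systems isometrically into the space $\mathcal H$ of tuples of Hilbert–Schmidt operators with $H_k$ self-adjoint for $k\ge1$. For linear outputs we write $H$ for $H_0$ and identify it with the sequence $w\mapsto CA_wB$. Norms of kernels are Hilbert–Schmidt norms.

A subspace of $\mathcal U$ is *invariant* if it is preserved by the shifts $(S_iu)(w)=u(iw)$. Since $S_iR^*=R^*A_i^\top$, the space $K$ is invariant. We write $\pi$ and $\pi'$ for the orthogonal projectors onto $K$ and $K'$, and $\pi^\perp=I-\pi$.

**Lemma A.1.** *An element of $\mathcal H$ lies in $\mathcal M_l$ if and only if it is supported on an invariant subspace $K$ of dimension at most $l$, in the sense that $H_0=H_0\pi$ and $H_k=\pi H_k\pi$.*

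*Proof.* Necessity is clear. Given $K$, let $R^*$ be an isometry from a Euclidean space onto $K$. Define $A_i^\top=RS_iR^*$ and $B^\top v=(R^*v)(\emptyset)$. Then $(R^*v)(w)=(A_wB)^\top v$.

The identity $\|u\|^2=|u(\emptyset)|^2+\sum_i\|S_iu\|^2$ shows that $[A_0\ \cdots\ A_q\ B]$ has orthonormal rows. We call such a realization *input normal*. It is stable, because

$$
\sum_{|w|=l}A_wA_w^\top=\sum_{|w|\ge l}A_wBB^\top A_w^\top\to0\qquad(l\to\infty).
$$

Finally take $C=H_0R^*$ and $M_k=RH_kR^*$. ∎

*Proof of Lemma 2.1.* Take a weakly convergent sequence in $\mathcal M_k$, with input normal realizations padded by zeros. All matrices are bounded, so they converge along a subsequence. The operators $R$ then converge entrywise to a contraction, whose adjoint has an invariant range of dimension at most $k$. The weak limit is supported on this range, so it lies in $\mathcal M_k$.

If $P$ is singular, then $\dim K<r$ and $d(\mathcal G)=0$. Suppose instead that $P\succ0$ and $\widehat Q$ is singular, and let $\widehat C$ be the output matrix of $\widehat{\mathcal G}$. The ranges of the operators $R^*A_w^\top\widehat C^\top$ span an invariant subspace of dimension less than $r$ that supports $\mathcal G$. Again $d(\mathcal G)=0$. ∎

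### A.2 Three lemmas

For a stable tuple $(A_i)$ and a matrix $F$, put $Y_F=\sum_wA_wFF^\top A_w^\top$.

**Lemma A.2.** *Let*

$$
U=\begin{bmatrix}A_0'&\cdots&A_q'&B'\\ C_0'&\cdots&C_q'&D'\end{bmatrix}
$$

*be a contraction with square blocks $A_i'$. Put $\Theta(\emptyset)=D'$ and $\Theta(iv)=C_i'A_v'B'$. For a sequence of matrices $h$, let $(h*\Theta)(w)=\sum_{w=uv}h(u)\Theta(v)$. Then $(A_w'B')_w$ is square summable and $\|h*\Theta\|\le\|h\|$. If in addition*

$$
[A_0X\ \cdots\ A_qX\ \ B]=[X\ \ F]\,U, \tag{14}
$$

*then*

$$
A_wB=XA_w'B'+\sum_{w=uv}A_uF\,\Theta(v). \tag{15}
$$

*Proof.* Given $z(\emptyset)$ and $h$, define $z(wi)=z(w)A_i'+h(w)C_i'$ and $y(w)=z(w)B'+h(w)D'$. Since $U$ is a contraction,

$$
\sum_i\|z(wi)\|^2+\|y(w)\|^2\le\|z(w)\|^2+\|h(w)\|^2 .
$$

Summing over $|w|\le l$ and letting $l\to\infty$ gives $\|y\|^2\le\|z(\emptyset)\|^2+\|h\|^2$. The choice $z(\emptyset)=I$, $h=0$ gives $y(w)=A_w'B'$. The choice $z(\emptyset)=0$ gives $y=h*\Theta$.

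Equation (14) says that $B=XB'+FD'$ and $A_iX=XA_i'+FC_i'$. Then (15) follows by induction on $|w|$. ∎

We use this lemma in two directions. First let $K'$ be a finite-dimensional invariant subspace. Complete its input normal realization to an orthogonal matrix $U$, and put $X=RR'^*$. By the Stein equation for $X$, the first block of $[A_0X\ \cdots\ A_qX\ \ B]\,U^\top$ is $X$. Calling the second block $F$, we obtain (14). Multiplying (14) by its transpose gives $\sum_iA_iXX^\top A_i^\top+BB^\top=XX^\top+FF^\top$. Subtracting this from the equation for $P$ yields

$$
R\,\pi'^\perp R^*=P-XX^\top=Y_F. \tag{16}
$$

We call this construction *splitting along $K'$*. The next lemma reverses it and is the key step.

**Lemma A.3.** *If $\mathcal G$ is minimal with linear outputs, then for every $F$*

$$
d(\mathcal G)^2\,Y_F\preceq\operatorname{tr}(CY_FC^\top)\,P .
$$

*Proof.* We may assume $F\ne0$ and scale it so that $\lambda_{\max}(P^{-1}Y_F)=1$. We must show that $d(\mathcal G)^2\le\operatorname{tr}(CY_FC^\top)$.

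The matrix $P-Y_F$ is positive semidefinite and singular. So $P-Y_F=XX^\top$, where $X$ has at most $r-1$ columns. Put $W_1=[A_0X\ \cdots\ A_qX\ \ B]$ and $W_2=[X\ \ F]$. The Stein equations for $P$ and $Y_F$ give $W_1W_1^\top=W_2W_2^\top$. Hence $U=W_2^\dagger W_1$ is a contraction that satisfies (14).

By (15), the kernel of $\mathcal G$ is $(CXA_w'B')_w+h*\Theta$ with $h(w)=CA_wF$. The first term is supported on an invariant subspace of dimension at most $r-1$, so it lies in $\mathcal M_{r-1}$. Therefore $d(\mathcal G)^2\le\|h*\Theta\|^2\le\|h\|^2=\operatorname{tr}(CY_FC^\top)$. ∎

**Lemma A.4.** *Let $\mathcal G$ be minimal with linear outputs and $d(\mathcal G)>0$. For every invariant $K'$ of dimension at most $r$,*

$$
\operatorname{gap}(K,K')\le\|H\pi'^\perp\|/d(\mathcal G). \tag{17}
$$

*For every stable $\mathcal G'$ of order $r$ with linear outputs, $\operatorname{gap}(K,K')$ and $\operatorname{gap}(L,L')$ are at most $\|\mathcal G'-\mathcal G\|/d(\mathcal G)$.*

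*Proof.* Split along $K'$. By (16), $\operatorname{tr}(CY_FC^\top)=\|H\pi'^\perp\|^2$. For $k=R^*v\in K$, Lemma A.3 gives

$$
\|\pi'^\perp k\|^2=v^\top Y_Fv\le\frac{\|H\pi'^\perp\|^2}{d(\mathcal G)^2}\,\|k\|^2 .
$$

If the factor on the right is less than one, then $\dim K'=r$, and the gap equals the operator norm of $\pi'^\perp\pi$. Otherwise (17) is trivial.

For $K'=K(\mathcal G')$ we have $H\pi'^\perp=(H-H')\pi'^\perp$, which gives the bound for $K$. The transposition $(A_i,B,C)\mapsto(A_i^\top,C^\top,B^\top)$ preserves norms, stability and orders. Up to reversal of words it exchanges $K$ and $L$, which gives the bound for $L$. ∎

### A.3 Proof of Theorem 3.1

Put $\gamma=d(\widehat{\mathcal G})=2\kappa\varrho(\mathcal G)$, and let $\widehat H$ be the kernel of $\widehat{\mathcal G}$.

**Part (c).** For invariant $K'$ define the seminorm

$$
|\mathcal G|_{K'}^2=\|H_0\pi'^\perp\|^2+2\sum_k\|H_k\pi'^\perp\|^2=\|\widehat H\pi'^\perp\|^2 .
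$$

By Lemma A.1, $\gamma$ is the minimum of $|\mathcal G|_{K'}$ over $\dim K'\le r-1$. The seminorm is at most $\kappa\|\cdot\|$ and vanishes on systems supported on $K'$. It also dominates the distance to those systems, because $\|H_k-\pi'H_k\pi'\|^2\le2\|H_k\pi'^\perp\|^2$. Hence $d(\mathcal G)\le\gamma\le\kappa d(\mathcal G)$, and $\gamma$ is $\kappa$-Lipschitz in $\mathcal G$.

For every $F$ we have

$$
\operatorname{tr}(P^{-1}Y_F)=\operatorname{tr}(F^\top\Xi F)\le\mu\operatorname{tr}(F^\top\widehat QF)=\mu\operatorname{tr}(\widehat CY_F\widehat C^\top). \tag{18}
$$

If $\dim K'<r$, some nonzero vector of $K$ is orthogonal to $K'$. The matrix $Y_F$ in (16) then satisfies $\operatorname{tr}(P^{-1}Y_F)\ge1$, and (18) gives $1\le\mu|\mathcal G|_{K'}^2$. So $\gamma\ge\mu^{-1/2}>0$.

Now choose a nonzero vector $F$ that gives equality in (18). Lemma A.3 for $\widehat{\mathcal G}$ yields $\gamma^2\operatorname{tr}(P^{-1}Y_F)\le r\operatorname{tr}(\widehat CY_F\widehat C^\top)$. This is $\gamma^2\mu\le r$.

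**Parts (a), (b) and (d) for linear outputs.** Take $\mathcal G$ input normal, and complete $[A_0\ \cdots\ A_q\ B]$ to an orthogonal matrix with last block row $[C_0\ \cdots\ C_q\ D]$. Split $\mathcal G'$ along $K$. By (15) and (16), with primed and unprimed matrices exchanged,

$$
H'=C'X'R+h*\Theta,\qquad h(w)=C'A_w'F,\qquad\|h\|=\|H'\pi^\perp\| .
$$

The columns of $h$ lie in $L'$. Projecting them onto $L$ gives a sequence $h_0(w)=CA_wW$ with $\|h-h_0\|\le\operatorname{gap}(L,L')\|h\|$. Moreover,

$$
(h_0*\Theta)(w)=CA_wWD+\sum_{w=uiv}CA_u(WC_i)A_vB .
$$

This is the sequence of $C\dot R$, where $\dot R$ is the derivative of $R$ in the direction $\dot A_i=WC_i$, $\dot B=WD$. By Lemma A.2,

$$
\|H'-C'X'R-C\dot R\|\le\operatorname{gap}(L,L')\,\|H'\pi^\perp\| . \tag{19}
$$

The terms $C'X'R$, $C\dot R$ and $H$ are all tangent at $\mathcal G$, and $\|H'\pi^\perp\|\le\|\Delta\|$. Lemma A.4 now gives (8). For minimal $\mathcal G'$, the same lemma with the two systems exchanged gives (8) with $\varrho(\mathcal G')$.

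Finally, $X'=R'R^*$, and the transformed $Z'$ is $O'^*O$. These are invertible when the respective gaps are less than one. This proves (d), and with it the invertibility claim in (b).

**Parts (a) and (b) for quadratic outputs.** Again take $\mathcal G$ input normal, so that $\widehat C$ stacks $C$ and the matrices $\sqrt2M_k$. Let $\Delta_k=H_k'-H_k$, and put

$$
\xi_0=\|\Delta_0\|^2,\quad\xi_1=\sum_{k\ge1}\|\pi\Delta_k\pi\|^2,\quad\xi_2=\sum_{k\ge1}\|\pi\Delta_k\pi^\perp\|^2,\quad\xi_3=\sum_{k\ge1}\|\pi^\perp\Delta_k\pi^\perp\|^2 .
$$

Then $\xi:=\|\Delta\|^2=\xi_0+\xi_1+2\xi_2+\xi_3$.

Let $\widetilde{\mathcal G}$ have the state equation of $\mathcal G'$ and the linear output matrix $\widetilde C$ that stacks $C'$ and the matrices $\sqrt2X'^\top M_k'$. The kernels of $\widehat{\mathcal G}$ and $\widetilde{\mathcal G}$ are $\widehat H=(H_0,\sqrt2RH_k)$ and $\widetilde H=(H_0',\sqrt2RH_k')$. Therefore

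$$
\|\widetilde H-\widehat H\|^2=\xi_0+2\xi_1+2\xi_2,\qquad\|\widetilde H\pi^\perp\|^2\le\xi_0+2\xi_2 .
$$

Lemma A.4, together with $|\mathcal G|_{K'}=|\Delta|_{K'}$, gives

$$
\operatorname{gap}(\widehat L,\widetilde L)^2\le\frac{\xi_0+2\xi_1+2\xi_2}{\gamma^2}\le\frac{2\xi}{\gamma^2},\qquad\operatorname{gap}(K,K')^2\le\frac{2\xi}{\gamma^2}. \tag{20}
$$

Apply (19) to $\widehat{\mathcal G}$ and $\widetilde{\mathcal G}$, and multiply on the right by $\pi^\perp$. Since $R\pi^\perp=0$, we obtain a derivative $\dot R$ with

$$
\|(\widetilde H-\widehat C\dot R)\pi^\perp\|^2\le\frac{(\xi_0+2\xi_1+2\xi_2)(\xi_0+2\xi_2)}{\gamma^2}\le\frac{(\xi-\xi_3)^2}{\gamma^2}. \tag{21}
$$

The last step is the arithmetic–geometric mean inequality.

Consider the tangent vector of $\mathcal G$ with components

$$
V_0=C\dot R+\dot CR,\qquad V_k=\dot R^*M_kR+R^*M_k\dot R+R^*\dot M_kR .
$$

Choose $\dot C$ and $\dot M_k$ so that $V_0\pi=H_0'\pi$ and $\pi V_k\pi=\pi H_k'\pi$. We also have

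$$
V_0\pi^\perp=C\dot R\pi^\perp,\qquad RV_k\pi^\perp=M_k\dot R\pi^\perp,\qquad\pi^\perp V_k\pi^\perp=0 .
$$

So $\|\mathcal G'-V\|^2$ equals the left side of (21) plus $\xi_3$.

It remains to bound $\xi_3$. Since $\pi^\perp\Delta_k\pi^\perp=\pi^\perp\pi'H_k'\pi^\perp$ and $\xi_2\le(\xi-\xi_3)/2$, (20) gives

$$
\xi_3\le\operatorname{gap}(K,K')^2(\xi_2+\xi_3)\le\frac{\xi(\xi+\xi_3)}{\gamma^2}.
$$

Altogether,

$$
\|(I-\Pi_{\mathcal G})\Delta\|^2\le\frac{(\xi-\xi_3)^2+\xi(\xi+\xi_3)}{\gamma^2}\le\frac{2\xi^2}{\gamma^2},
$$

which is (8).

If $\|\Delta\|\le\sqrt2\varrho(\mathcal G)=\gamma/2$, both gaps in (20) are less than one. The right side of the Stein equation for $Z'$ is $C'^\top C+2\sum_kM_k'X'M_k=\widetilde C^\top\widehat C$, so the transformed $Z'$ is $\widetilde O^*\widehat O$. Hence $X'=R'R^*$ and $Z'$ are invertible.

In every class, part (c) and $\|\Delta\|\le\sqrt2\varrho(\mathcal G)$ give $d(\mathcal G')\ge2\varrho(\mathcal G)-\|\Delta\|>0$. So $\mathcal G'$ is minimal by Lemma 2.1, which completes (b). ∎
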